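\documentclass[aps,prd,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}

\begin{document}
\title{Eccentricity growth under drag near rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bound motion in the Kerr spacetime under the linear gas-drag force of Gair, Flanagan, Drasco, Hinderer and Babak. They concluded, from a numerical inspiral and a weak-field Schwarzschild expansion, that this force generally increases the eccentricity. We prove that the orbit-averaged eccentricity increases on every bound eccentric orbit, at any inclination and arbitrarily close to the separatrix, for all spins up to the Thorne limit $a=0.998M$. The restriction on the spin is nearly optimal: for every $0.9994M\le a<M$ there are stable prograde orbits that the drag circularizes. Orbits with periapsis at least $3M$ gain eccentricity at every spin. We also obtain exact laws that need no averaging. The periapsis, the apoapsis and the maximum latitude never increase, whereas the inclination defined by the Carter constant moves toward $90^\circ$. The proof uses an integration by parts to turn the averaged rate into an integral with a positive integrand, and involves no post-Newtonian expansion.
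\end{abstract}
\maketitle

\section{Introduction}

A small body orbiting a massive black hole follows a Kerr geodesic for many cycles, while weak forces slowly change the parameters of that geodesic. The direction of the drift carries information about the force. Gravitational radiation lowers the eccentricity during most of an inspiral \cite{GK}, so a growing eccentricity has been proposed as a sign of matter around the hole \cite{GFDHB}. Extreme-mass-ratio inspirals will be observed in the strong field, where weak-field expansions do not control this sign. In this article we determine it for a simple relativistic model of drag.

\subsection{Drag and the osculating eccentricity}

Gair {\it et al.}\ \cite{GFDHB} extended the method of osculating geodesics \cite{PP} to Kerr; later formulations include Refs.~\cite{Lynch,YHL}. They applied it to the acceleration
\be
\vec a=-\gamma\left(\vec u+\frac{\vec u_Z}{\vec u\cdot\vec u_Z}\right),
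\label{drag}
\ee
where $\vec u$ is the four velocity, $\vec u_Z$ is that of the zero-angular-momentum observers, and $\gamma>0$ is a constant. Their main physical conclusion was that drag generally raises the eccentricity throughout the inspiral and lowers the inclination. The evidence was one inspiral at $a=0.9M$, together with the first relativistic correction to the eccentricity rate in Schwarzschild.

The sign is delicate, because the averaged effect of linear drag on a Keplerian eccentricity is zero \cite{HC}. Other Newtonian drag laws are treated in Refs.~\cite{CMV,KO}. Relativistic studies have computed the effects of a torus \cite{BR}, of disk crossings in Schwarzschild \cite{ZP}, and of torques on embedded orbits \cite{HDF}. Reference~\cite{MML} treats Newtonian dynamical friction to linear order in the spin, for small eccentricity and inclination. We know of no earlier result that fixes the sign for the force (\ref{drag}) on all bound orbits, even for a nonrotating hole.

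\subsection{Main results and plan of the paper}

We set $M=1$ and take $0\le a<1$. By a bound eccentric orbit we mean a geodesic with specific energy $0<E<1$ that oscillates between simple turning points $r_2<r_1$ outside the horizon. Its eccentricity is $e=(r_1-r_2)/(r_1+r_2)$. A dot denotes $d/d\tau$, and $\langle\cdot\rangle$ is the proper-time average over the radial and polar phases. The sign of $\langle\dot e\rangle$ is the direction of the adiabatic evolution defined in Ref.~\cite{GFDHB}. We prove the following.
\begin{enumerate}
\item If $a\le0.998$, then $\langle\dot e\rangle>0$ on every bound eccentric orbit. The same holds for every $a<1$ if $r_2\ge3$. Both statements remain true if $\gamma$ is any positive function of $(r,\theta)$ that is nondecreasing in $r$.
\item If $0.9994\le a<1$ and $\gamma$ is constant, then $\langle\dot e\rangle<0$ on a nonempty open set of bound eccentric orbits.
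\item For any $\gamma\ge0$, constant or not, $r_1$, $r_2$ and the maximum latitude are nonincreasing at each instant, and $Q/L_z^2$ is nondecreasing, as long as the osculating orbit is bound and eccentric.
\end{enumerate}
The first result covers all spins up to Thorne's limit for spin-up by a thin disk \cite{Thorne}. The second shows that eccentricity growth is not universal. We do not locate the threshold within the remaining interval $[0.998,0.9994]$.

Section~\ref{toy} illustrates the mechanism in Schwarzschild. Section~\ref{kerr} derives the exact Kerr equations and the third result. Section~\ref{sec} proves the first two results, and Sec.~\ref{disc} discusses them. The algebraic estimates are in the appendixes.

\section{A simple case to illustrate the method: drag in Schwarzschild}
\label{toy}

For $a=0$ the radial potential is $V_r=E^2r^4-r(r-2)(r^2+L^2)=\beta\,q\,r^2f$, where
\be
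\beta=1-E^2,\qquad q=(r_1-r)(r-r_2),\qquad f=1-r_3/r,
\ee
and $0<r_3<r_2$. We also write $d=r_1-r_2$ and $d\nu=dr/\sqrt q$. Subscripts $1$ and $2$ indicate values at $r_1$ and $r_2$.

The drag gives $\dot L=-\gamma L$ and $\dot E=-\gamma E+\gamma(1-2/r)/E$. At a fixed argument $\rho$ the potential therefore changes at the rate
\be
\dot V_r(\rho)=-2\gamma V_r(\rho)+4\gamma\rho^3(r-\rho)/r .
\ee
The first term does not move the roots. From $\dot r_i=-\dot V_r(r_i)/V_r'(r_i)$ we find
\be
\frac{d}{d\tau}\ln\frac{r_1}{r_2}=\frac{4\gamma}{\beta d\,f_1f_2\,r}\left[f_1(r-r_2)-f_2(r_1-r)\right].
\ee
Since $d\tau=r\,d\nu/\sqrt{\beta f}$ and $f$ is increasing, $\langle\dot e\rangle$ is a positive multiple of
\be
\int_{r_2}^{r_1}\frac{f_1(r-r_2)-f_2(r_1-r)}{\sqrt f}\,d\nu>\frac{\pi d}{2}\left(\sqrt{f_1}-\sqrt{f_2}\right)>0 .
\ee
This settles the Schwarzschild case. In the Newtonian limit $f=1$ and the integral vanishes.

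Two effects compete here. The periapsis responds more strongly than in the Kepler problem, which raises $e$. The body also lingers near periapsis, which lowers $e$. In Kerr the two can balance, so a sharper estimate is needed.

\section{Osculating elements for drag in the Kerr metric}
\label{kerr}

\subsection{Notation}

We use Boyer-Lindquist coordinates, the usual constants $E$, $L_z$, $Q$ and $K=Q+(L_z-aE)^2$, and
\begin{gather}
\delta=\sqrt{1-a^2},\qquad r_\pm=1\pm\delta,\qquad x=r-1,\qquad \Delta=x^2-\delta^2,\nonumber\\
s=a^2\cos^2\theta,\qquad \Sigma=r^2+s,\qquad c=a(L_z-aE)/E .
\end{gather}
A future-directed orbit has $r^2>c$. With $\beta$, $q$, $d$ and $d\nu$ as above, the radial equation is
\be
\Sigma^2\dot r^2=V_r=E^2(r^2-c)^2-\Delta(r^2+K)=\beta\,q\,g,\qquad g=(r-r_3)(r-r_4).
\label{Vr}
\ee
We have $V_r(0)=-a^2Q\le0$ and $V_r(r_\pm)\ge0$, while $V_r<0$ just below $r_2$. Hence
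\be
0\le r_4\le r_-<1<r_+\le r_3<r_2<r_1 .
\ee
We put $m=r_1+r_2$, $S=r_3+r_4$, $\Pi=r_3r_4$ and $x_i=r_i-1$. Primes denote $r$ derivatives at fixed $\theta$ and fixed orbital constants. Square brackets denote divided differences, as in $f[r_1,r_2]=(f_1-f_2)/d$.

The average $\langle\cdot\rangle$ has weight $\Sigma\,dr\,d\theta/\sqrt{V_rV_\theta}$, where $V_\theta=u_\theta^2$. For equatorial orbits the polar integral is absent. This phase average equals the long-time average unless the orbit is both inclined and resonant.

\subsection{Change of variable}

The equations simplify in terms of the effective radius
\be
\xi=2+\frac{\Delta\Sigma}{r(r^2-c)},\qquad\text{for which}\qquad u^t=U(r,\theta)\equiv\frac{E\xi}{\xi-2}.
\label{xi}
\ee
It reduces to $r$ in Schwarzschild. Appendix~\ref{A} shows that $\xi'>0$ on $[r_2,r_1]$. The symbols $\xi_1$ and $\xi_2$ always refer to the current value of $\theta$.

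\subsection{Evolution of the turning points and the inclination}

The covariant form of Eq.~(\ref{drag}) is $a_\alpha=-\gamma(u_\alpha+\delta^t_\alpha/u^t)$. Using $Q=u_\theta^2+\beta s+L_z^2\cot^2\theta$ and $1-E/u^t=2/\xi$, we obtain
\be
\dot L_z=-\gamma L_z,\qquad \dot\beta=-2\gamma\beta+\frac{4\gamma}{\xi},\qquad \dot Q=-2\gamma Q+\frac{4\gamma s}{\xi}.
\label{const}
\ee
It follows that $\dot K=-2\gamma K+2\gamma[s-E(c+s)/u^t]$. Substitution in Eq.~(\ref{Vr}) gives
\be
\dot V_r(\rho)=-2\gamma V_r(\rho)+2\gamma\Delta(\rho)\Sigma(\rho,\theta)\left[\frac{U(\rho,\theta)}{U(r,\theta)}-1\right].
\label{Vdot}
\ee
As in Appendix A of Ref.~\cite{GFDHB}, the roots obey $\dot r_i=-\dot V_r(r_i)/V_r'(r_i)$. Thus
\be
\frac{\dot r_i}{r_i}=-\frac{4\gamma\,(r_i^2-c)}{\beta d\,g_i}\,\frac{|\xi-\xi_i|}{\xi}\le0,\qquad i=1,2 .
\label{rdot}
\ee

Orbits with $L_z=0$ keep $L_z=0$. Otherwise the maximum $z_-$ of $\cos^2\theta$ satisfies $Q=z_-[a^2\beta+L_z^2/(1-z_-)]$, and Eq.~(\ref{const}) gives
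\be
\dot z_-=-\frac{4\gamma a^2(z_--\cos^2\theta)}{\xi\,[a^2\beta+L_z^2/(1-z_-)^2]}\le0,\qquad
\frac{d}{d\tau}\frac{Q}{L_z^2}=\frac{4\gamma s}{\xi L_z^2}\ge0 .
\ee
This proves the third result. The two common measures of inclination move in opposite directions. The decrease reported in Ref.~\cite{GFDHB} holds for the maximum latitude, but the angle defined by $Q=L_z^2\tan^2\iota$ \cite{GG} increases on inclined prograde orbits when $a>0$.

\section{Secular evolution of the eccentricity}
\label{sec}

\subsection{Reduction to a pointwise inequality}

We first remove $c$ from the prefactor in Eq.~(\ref{rdot}). The potential satisfies $V_r(r)-V_r(-r)=4r(r^2+K)$. At a turning point this gives $r_i^2+K=\frac12\beta m\,g(-r_i)$. Combining this with $V_r(r_i)=0$, we get
\be
\frac{r_i^2-c}{g_i}=\frac{\cal N}{\Theta_i},\qquad
\Theta(r)=\frac{g(r)}{\sqrt{\Delta(r)\,g(-r)}},\qquad {\cal N}^2=\frac{\beta m}{2E^2}.
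\label{Theta}
\ee
Therefore
\be
\frac{2\dot e}{1-e^2}=\frac{4\gamma{\cal N}}{\beta d\,\Theta_1\Theta_2\,\xi}\left[\Theta_1(\xi-\xi_2)-\Theta_2(\xi_1-\xi)\right].
\label{edot}
\ee
To prove $\langle\dot e\rangle>0$ it suffices to show, for each $\theta$ reached by the orbit, that
\be
{\cal I}\equiv\int_{r_2}^{r_1}\left[\Theta_1(\xi-\xi_2)-\Theta_2(\xi_1-\xi)\right]\omega\,d\nu>0,\qquad \omega=\frac{\Sigma}{\xi\sqrt g}.
\ee
The bracket increases with $r$ and has one zero $r_*$. If $\gamma$ is nondecreasing in $r$, the integral weighted by $\gamma$ is thus at least $\gamma(r_*,\theta)\,{\cal I}$. So this case needs no separate treatment.

Now write $\xi=\xi_2+(r-r_2)\xi[r_1,r_2]-q\,\xi[r_1,r_2,r]$, and add to ${\cal I}$ the vanishing integral $\xi[r_1,r_2]\int(2\sqrt q\,\Theta\omega)'dr$. Every term then contains a factor $q$, and ${\cal I}=\int q\,{\cal M}\,\omega\,d\nu$ with
\be
{\cal M}=\xi[r_1,r_2]\left(\Theta[r_2,r]+\Theta[r,r_1]+2\Theta'+2\Theta\frac{\omega'}{\omega}\right)-(\Theta_1+\Theta_2)\,\xi[r_1,r_2,r].
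\label{M}
\ee

To bound ${\cal M}$ we continue $\Theta$ to the upper half plane. There $\vartheta(\rho)=\arg(r-\rho)\in(0,\pi)$ increases with real $\rho$, and
\be
\arg\Theta=\vartheta(r_3)+\vartheta(r_4)-\tfrac12\left[\vartheta(r_+)+\vartheta(r_-)+\vartheta(-r_4)+\vartheta(-r_3)\right].
\ee
By the ordering of the roots this lies in $[0,\pi)$. Also $\Theta$ is analytic off $[-r_3,r_3]$, is real on the rest of the real axis, and tends to $1$ at infinity. By Nevanlinna's theorem \cite{Don}, such a function has the form $1-\int dP(\rho)/(r-\rho)$, with $P$ a positive measure on $[-r_3,r_3]$. Hence $\Theta'>0$, $\Theta''<0$ and $\Theta'''>0$ for $r>r_3$. In particular
\be
\Theta[r_2,r]+\Theta[r,r_1]-\Theta'-\Theta[r_1,r_2]=q\,\Theta[r_2,r,r,r_1]\ge0 .
\ee
It follows that ${\cal M}>0$ whenever
\be
W\sigma+T>\kappa,
\label{key}
\ee
where
\be
W=\frac{2\Theta}{\Theta_1+\Theta_2},\qquad T=\frac{\Theta[r_1,r_2]}{\Theta_1+\Theta_2},\qquad
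\sigma=\frac{3\Theta'}{2\Theta}+\frac{\omega'}{\omega},\qquad \kappa=\frac{\xi[r_1,r_2,r]}{\xi[r_1,r_2]}.
\ee
Since $\Theta$ is increasing and concave, $W\ge1-(r_1-r)T$. Thus
\be
W\ge r/r_1\qquad\text{if}\qquad T\le1/r_1 .
\label{W}
\ee

\subsection{Growth up to the Thorne limit}

In Appendix~\ref{B} we construct quantities $\sigma_0$ and $\kappa_0$, independent of $\theta$, such that
\be
\sigma\ge\sigma_0+\frac{r_4}{2r^2},\qquad \kappa\le\kappa_0+\frac{r_4}{2rr_1},
\label{polar}
\ee
and such that either $\kappa\le\kappa_0$ or $\kappa<1/r_1$. In Appendix~\ref{C} we prove that
\be
\sigma_0\ge0,\qquad W\sigma_0+T>\kappa_0
\label{radial}
\ee
at each $r\in[r_2,r_1]$, provided that $a\le0.998$ or $r\ge3$.

These facts imply Eq.~(\ref{key}). This is immediate if $\kappa\le\kappa_0$, or if $\kappa<1/r_1<T$. In the remaining case $T\le1/r_1$, and by Eq.~(\ref{W}) the $r_4$ term in $W\sigma$ is at least as large as the $r_4$ term in $\kappa$. Hence ${\cal I}>0$, which proves the first result.

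\subsection{Example of circularization: nearly circular equatorial orbits}

Consider a prograde equatorial orbit, with $s=r_4=0$, and let $e\to0$ at a stable circular radius $r$. The identity (\ref{M}) holds with $\Theta$ replaced by ${\cal N}g/(r^2-c)$, which has the same end values. The mean of $q$ with respect to $d\nu$ is $d^2/8$, so Eq.~(\ref{edot}) gives
\be
\frac{\langle\dot e\rangle}{e}\to\frac{\gamma N_2\,{\cal C}}{\beta gN_1},\qquad
{\cal C}=r\left[\ln\frac{r^{7/2}(r-r_3)^{3/2}}{N_1\sqrt{N_2}}\right]',
\ee
where $N_1=(r^2-c)\xi=r^3+a^2r-2c$ and $N_2=(r^2-c)^2\xi'$. Define
\be
v=\sqrt r,\qquad A=v^3-2v+a,\qquad \ell=r^2-2av+a^2,\qquad D=r^2-6r+8av-3a^2 .
\ee
A circular orbit has $(E,L_z)=(A,\ell)/\sqrt{v^3(v^3-3v+2a)}$ and is stable for $D>0$ \cite{BPT}. Inserting these constants after differentiating, we find
\begin{gather}
AN_1=r\Delta(v^3+a),\qquad AN_2=v^3\Delta\ell,\qquad AN_2'=2r\Delta(2v^3-a),\nonumber\\
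\frac{r_3}{r-r_3}=\frac{2(v-a)^2}{D},\qquad \beta g=\frac{vD}{v^3-3v+2a}.
\end{gather}
The growth rate is therefore
\begin{gather}
\lim_{e\to0}\frac{\langle\dot e\rangle}{e}=\gamma\,\frac{\ell\,(v^3-3v+2a)}{(v^3+a)D}\;{\cal C},\\
{\cal C}=\frac{3(v-a)^2}{D}-\frac{2a(3v^2-av-av^3-a^2)}{\Delta(v^3+a)}-\frac{a(3v-2a)}{\ell}.
\label{Ccirc}
\end{gather}
For $a=0$ the rate is $3\gamma(r-3)/(r-6)^2$. Its leading term $3\gamma/r$ agrees with the weak-field calculation of Ref.~\cite{GFDHB}.

Now take $v=6/5$ and $0.9994\le a<1$. Then $D\ge0.03143892$, so the orbit is stable. The first fraction in Eq.~(\ref{Ccirc}) decreases with $a$. The three fractions are respectively
\be
\le\frac{0.12072108}{0.03143892}<3.84,\qquad
\ge\frac{1.9988\times0.392}{0.1936\times2.728}>1.48,\qquad
\ge\frac{0.9994\times1.6}{0.67385}>2.37 .
\ee
Hence ${\cal C}<-0.01$, and slightly eccentric orbits near $r=1.44$ circularize. By continuity the same holds for nearby inclined orbits. This proves the second result.

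\subsection{The radial action}

The reversal does not occur for the ratio $J_r/|L_z|$, where $J_r=\pi^{-1}\int\sqrt{V_r}\,dr/\Delta$ and $L_z\ne0$. For constant $\gamma$, Eq.~(\ref{Vdot}) shows that $\langle\dot J_r\rangle+\gamma J_r$ is a positively weighted polar average of
\be
\iint\left[\frac{U(\rho)}{U(r)}-1\right]\frac{\Sigma(\rho)\,d\rho}{\sqrt{V_r(\rho)}}\,\frac{\Sigma(r)\,dr}{\sqrt{V_r(r)}} .
\ee
Symmetrizing in $r$ and $\rho$ turns the bracket into $[U(\rho)-U(r)]^2/[2U(\rho)U(r)]$. Since $\dot L_z=-\gamma L_z$, the ratio increases on average at every spin.

\section{Discussion}
\label{disc}

We have shown that linear drag raises the adiabatic eccentricity of every bound eccentric Kerr orbit for $a\le0.998$, and that this statement is false for $a\ge0.9994$. The behavior seen in Ref.~\cite{GFDHB} therefore holds along the whole adiabatic inspiral for every spin up to the Thorne limit. Any exception needs both a larger spin and a periapsis below $3M$. On the exceptional orbits $J_r/|L_z|$ still grows, so the reversal comes from the way the actions are related to the turning points near an almost extremal horizon.

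The eccentricity results concern phase averages. They do not describe the passage through a resonance or the final crossing of the separatrix. They also concern the drag alone, in a medium with zero angular momentum. Radiation reaction, a rotating medium, or a coefficient $\gamma$ that rises inward can change the sign. Equation~(\ref{edot}) holds for any $\gamma$, however, and Eq.~(\ref{M}) applies with $\omega$ replaced by $\gamma\omega$. Other density profiles can thus be tested in the same way.

\appendix

\section{Inequalities for bound geodesics}
\label{A}

Let $w_1,\dots,w_4$ be the elementary symmetric polynomials in $r_1,\dots,r_4$. Comparing coefficients in Eq.~(\ref{Vr}) gives
\be
\beta=\frac2{w_1},\quad K=\frac{w_3}{w_1},\quad 2c(w_1-2)=2w_2-w_3-a^2w_1,\quad c^2(w_1-2)=a^2w_3-2w_4 .
\label{vieta}
\ee

\subsection{Bounds on $c$}

The third relation can be rearranged as
\be
2(c-1)(w_1-2)=(2-S)x_1x_2+[x_3(1-r_4)+\delta^2](m-2)+\delta^2(S+2).
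\ee
Since $w_1-2>x_1$, we conclude that
\be
c\ge1\quad\text{if }S\le2,\qquad c\ge1-\tfrac12(S-2)x_2\quad\text{if }S>2 .
\label{clow}
\ee
The fourth relation gives
\be
(r_2r_3-c^2)(w_1-2)\ge r_2r_3(r_2+r_3-2)+r_1r_4(2r_2r_3-r_2-r_3)>0,
\ee
so that
\be
|c|<\sqrt{r_2r_3}.
\label{cup}
\ee
Put $j=\Delta/(r^2-c)$. On the orbit $c<r$, so $j'=2[x(r-c)+\delta^2r]/(r^2-c)^2>0$. Because $\xi=2+(r+s/r)j$ and $s<r^2$, we also have $\xi'>0$.

\subsection{Bound on the latitude}

The polar equation can be written as
\be
(a^2-s)u_\theta^2=(a^2-s)(K-s)-E^2(c+s)^2=-{\rm Re}\,V_r(i\sqrt s)=\beta(s^2-w_2s+w_4).
\ee
Thus $s(w_2-s)\le w_4$. Since $s<r_2r_3$, we have $w_2-s\ge r_3(2r_1+r_4)$. Therefore
\be
\epsilon\equiv\frac{s}{r_1r_2}\le\frac{r_4}{2r_1+r_4},\qquad\text{and so}\qquad s\le\frac{rr_4}{2}.
\label{sb}
\ee

\subsection{Distance from the horizon}

At $r=r_2$ let $\lambda^2=E^2\Delta/(r^2+K)$, with $\lambda>0$. The conditions $V_r=0$, $V_r'>0$ and $E<1$ give $2r\lambda>x+r\lambda^2$, so $\lambda>1-r^{-1/2}$. The identity preceding Eq.~(\ref{Theta}) gives
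\be
\frac{r^2+K}{E^2}=\frac{m\,g(-r)}{m+S-2}\ge\frac{m\,r(r+S)}{m+S-2}\ge r(r+1).
\ee
Hence $\Delta>(r+1)(\sqrt r-1)^2\ge x^2/2$ at $r_2$. As $\Delta/x^2$ increases with $r$,
\be
\Delta>x^2/2\qquad\text{on }[r_2,r_1].
\label{Db}
\ee

\section{Elimination of the polar angle}
\label{B}

\subsection{The bound on $\sigma$}

Let $\xi_0=2+rj$ be the value of $\xi$ at $s=0$, and let $\Lambda=\xi_0'/\xi_0>0$. We define $\sigma_0$ by
\be
r\sigma_0=F(r_3)+F(r_4)-\frac{7r_4}{4r}-\frac34\sum_\pm\frac{r_\pm}{r-r_\pm}+1-r\Lambda,\qquad
F(\rho)=\frac{\rho}{r-\rho}+\frac{3\rho}{4(r+\rho)} .
\label{s0}
\ee
Differentiation shows that $\sigma=\sigma_0+7r_4/(4r^2)$ at $s=0$. For general $s$ we have $\xi/\Sigma=(\xi_0/r^2)[1-2s/(\Sigma\xi_0)]$. The last factor lowers $\sigma$ by
\be
\frac{2s}{\Sigma\xi_0-2s}\left(\frac{2r}{\Sigma}+\Lambda\right)\le\frac{2s\,(2+r\Lambda)}{r^3\xi_0}.
\label{loss}
\ee
With $y=\xi_0-2$ one has $r\xi_0'=y+2ry(x-y)/\Delta$. Equation~(\ref{Db}) and the identity
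\be
(1+y)^2-\frac{4ry(x-y)}{x^2}=\left[1-\frac{(r+1)y}{x}\right]^2
\ee
give $r\xi_0'\le y+(1+y)^2$. Hence $2+r\Lambda\le5\xi_0/4$. By Eq.~(\ref{sb}), the loss (\ref{loss}) is at most $5r_4/(4r^2)$. This is the first inequality of Eq.~(\ref{polar}).

\subsection{The bound on $\kappa$}

Put $n=c+\Pi$. Dividing Eq.~(\ref{Vr}) by $r^2-c$ gives
\be
(c+K)j=\left[E^2(r^2-c)-\Delta-\beta q\right]-\beta q\,\frac{n-Sr}{r^2-c}.
\ee
The bracket is linear in $r$ with slope $\beta S$. Since $j$ is increasing, $c+K>0$. With $\mu=\beta/(c+K)$ we read off
\be
j[r_1,r_2]=\mu S,\qquad j[r_1,r_2,r]=\mu\,\frac{n-Sr}{r^2-c}\le0,
\ee
where the sign follows from $c\le r_3r$ and $\Pi\le r_4r$. Because $j\to1$ at infinity, the line through $(r_i,j_i)$ is $\mu(Sr+\cD-mS)$, where $\cD=1/\mu-n$. The Leibniz rule for divided differences, applied to $\xi=2+rj+sj/r$, now gives
\begin{align}
\xi[r_1,r_2]&=\mu\left[\cD-\epsilon(\cD-mS)\right],\\
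\xi[r_1,r_2,r]&=\mu\left[B+\frac{\epsilon}{r}(\cD-mS)\right]+\frac sr\,j[r_1,r_2,r],\qquad B=\frac{nr-Sc}{r^2-c}.
\end{align}
Here $\mu\cD=\xi_0[r_1,r_2]>0$. Also $B\le1$, because
\be
(r^2-c)(1-B)=(r-r_3)(r-c)+(1-r_4)(r_3r-c).
\ee
We define $\kappa_0=\max(B,0)/\cD$.

If $\cD\le mS$, then $\kappa\le\kappa_0$. Otherwise put $\eta=\epsilon(1-mS/\cD)$, so that
\be
\kappa\le\frac{\kappa_0+\eta/r}{1-\eta}=\kappa_0+\frac{\eta(1+r\kappa_0)}{r(1-\eta)} .
\ee
Since $r_1\kappa_0<mS/\cD$, we have $\eta(1+r\kappa_0)\le\epsilon$. By Eq.~(\ref{sb}), $\epsilon/(1-\epsilon)\le r_4/(2r_1)$, which gives the second inequality of Eq.~(\ref{polar}). Finally $\epsilon(1+r_1/r)<1$, so $r_1\kappa_0+\eta(1+r_1/r)<1$. This shows that $\kappa<1/r_1$ in this case.

\section{Proof of the radial inequality}
\label{C}

We now prove Eq.~(\ref{radial}). All decimals below are exact or are rounded in the direction that preserves the inequality. We have
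\be
\frac{\Theta'}{\Theta}=H(r_3)+H(r_4)-\frac{x}{\Delta},\qquad H(\rho)=\frac1{r-\rho}-\frac1{2(r+\rho)} .
\ee
Both $F$ and $H$ are increasing and convex in $\rho\in[0,r)$. Also $F(0)=0$, and the slope of $F$ at $0$ is $7/(4r)$. We write $\varrho=\Theta_1/\Theta_2$, so that $Td=(\varrho-1)/(\varrho+1)$.

For $c=k^2$ with $k\ge0$, partial fractions give
\be
\xi_0=r+\frac{(a^2+c)r-2c}{r^2-c}=r+\frac{\Delta(k)}{2(r-k)}+\frac{\Delta(-k)}{2(r+k)} .
\ee
Using $\delta^2(r-k)^2+\Delta(k)\Delta(r)=[\delta^2-(k-1)x]^2$, we obtain
\be
\xi_0\ge\max(2,r),\qquad \xi_0'\le1+\frac{\delta^2}{2\Delta}-\frac{\Delta(-k)}{2(r+k)^2}.
\label{pf}
\ee

\subsection{Orbits with $S>2$}

This case needs no restriction on the spin. Since $r_3\ge r_+$, the tangent lines at $r_\pm$ show that any convex function $G$ obeys
\be
G(r_3)+G(r_4)\ge G(r_+)+G(r_-)+G'(0)(S-2).
\label{maj}
\ee
For $G=H$ this gives $\Theta'/\Theta\ge\sum_\pm r_\pm/(r^2-r_\pm^2)\ge2/(r^2-1)$. Integration yields $T\ge1/(r_1r_2-1)$. From Eq.~(\ref{vieta}),
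\be
2\cD=\left(1+\tfrac12S\right)r_1r_2+\left(S-\tfrac12a^2\right)m-\tfrac12a^2S+\tfrac12\Pi(m-2)>2r_1r_2 .
\ee
Thus $T>1/\cD\ge\kappa_0$, and it remains to show that $\sigma_0\ge0$.

If $c\ge0$, Eq.~(\ref{pf}) gives $r\Lambda-1\le\delta^2/(2\Delta)$. If $c<0$, the form $\xi_0=(r^3+a^2r-2c)/(r^2-c)$ and Eq.~(\ref{clow}) give $r\Lambda-1\le2|c|/r^2\le(S-2)/r$. In either case, Eq.~(\ref{maj}) with $G=F$ gives
\be
r\sigma_0\ge\frac{x+\delta^2}{2\Delta}+\frac{3r_-}{2(r+1)}+\frac{7(S-2-r_-)}{4r}+1-r\Lambda
\ge r_-\left[\frac1{2x}+\frac3{2(r+1)}-\frac7{4r}\right].
\ee
The last bracket equals $(r^2-4r+7)/[4r(r^2-1)]$, which is positive.

\subsection{Orbits with $S\le2$: three estimates}

From now on $c=k^2\ge1$, by Eq.~(\ref{clow}). First, $r_3\ge r_+$ and $r_4\ge0$ imply
\be
\frac{\Theta'}{\Theta}\ge\frac{\delta}{\Delta}+\frac1{2r(r+1)} .
\label{Tb}
\ee

Second, we bound $\kappa_0$. Put $\bar S=Sc/n$. Then
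\be
B=\frac{n(r-\bar S)}{r^2-c},\qquad 2\cD=n\left(m-2+\bar S+\frac{Sr_1r_2}{n}\right).
\ee
We have $\bar S\ge1$, because $Sc-n\ge x_3(1-r_4)$. Equation~(\ref{cup}) and $r_2>r_3$ give
\be
S\sqrt{r_2}-n\ge\sqrt{r_3}\,(\sqrt{r_3}-1)(\sqrt{r_3}-r_4)\ge0 .
\ee
Let $\alpha\in(0,1)$ satisfy $4\alpha(r_+-\alpha)\ge1$. We may take $\alpha=1/2$ for every spin, and $\alpha=0.7$ for $a\le0.998$. We claim that $B\le n/(r+\alpha)$. If $k\le r_3$, then $g(k)\le0$, so $\bar S\ge k$ and $B\le n/(r+k)$. If $k>r_3$, then $\bar S\ge r_3$, and the claim follows from $c\le\sqrt{rr_3}\le(r_3-\alpha)r+\alpha r_3$. Therefore
\be
\kappa_0\le\frac{2}{(r+\alpha)\left[r_1(1+\sqrt{r_2})+x_2\right]}<\frac1{r_1}.
\label{kb}
\ee

Third, we bound $\sigma_0$. Put $\xi_*=r+2/(r+1)$ and $\Lambda_*=\xi_*'/\xi_*\in(0,1/r)$. For $k\ge1$ we have $\xi_0\ge\xi_*-\delta^2r/(r^2-1)$ and $\Delta(-k)/(r+k)^2\ge(4-\delta^2)/(r+1)^2$. Equation~(\ref{pf}) and $\Delta\le x^2$ then give
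\be
\xi_0'-\Lambda_*\xi_0\le\delta^2\left[\frac1{2\Delta}+\frac1{2(r+1)^2}+\frac1{r^2-1}\right]\le\frac{2\delta^2r^2}{\Delta(r+1)^2}.
\ee
Thus $\Lambda\le\Lambda_*+C\delta^2/\Delta$, where $C$ may be taken to be either $4/9$ or $r/4$. Inserting this, $F(r_3)\ge F(r_+)$ and $F(r_4)\ge7r_4/(4r)$ in Eq.~(\ref{s0}), we find
\be
\sigma_0\ge\frac{\delta-x/2-C\delta^2}{\Delta}+\frac9{4r}-\frac3{4(r+r_+)}-\Lambda_* .
\label{sigb}
\ee

\subsection{Orbits with $S\le2$: the region $r\ge2$}

Put $R=r+\alpha$. We claim that it suffices to prove
\be
r\sigma_0\ge1.09\,R^{-3/2}.
\label{goal}
\ee
If $T>1/r_1$, then $T>\kappa_0$ already. Otherwise $W\ge r/r_1$. Let $\zeta=1/(1+\sqrt{r_2})$. Equation~(\ref{Tb}) gives
\be
r_1T\ge\frac{r_1(1-\varrho^{-2})}{4d}\ge\frac1{4(r_2+1)}\ge\zeta^3 .
\ee
By Eq.~(\ref{kb}), $r_1(\kappa_0-T)\le2\zeta/R-\zeta^3\le(32/27)^{1/2}R^{-3/2}$. Since $(32/27)^{1/2}<1.09$, the claim follows.

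With $C=4/9$ and $x\ge1$, Eq.~(\ref{sigb}) gives
\be
r\sigma_0\ge Y(r)+\frac{r\delta}{x^2}\left(1-\frac{17\delta}{18}\right),\qquad
Y=\frac{r^3+12r^2-11r-18}{4(r^2-1)(r^2+r+2)} .
\label{Y}
\ee
For $r\ge3$ we take $\alpha=1/2$ and drop the second term. The inequality $Y\ge(R+5)/(4R^2)$ is equivalent to
\be
6.5r^4-5.25r^3-30.5r^2-13.25r+6.5\ge0,
\ee
which holds for $r\ge3$ because the first term dominates. Since $(R+5)/(4R^2)\ge\frac12\sqrt5\,R^{-3/2}$, Eq.~(\ref{goal}) holds at every spin.

In the rest of this appendix $a\le0.998$, so $\delta\ge\delta_0\equiv0.0632$, and we take $\alpha=0.7$. For $2\le r\le3$ we have $Y\ge1/6$, since this is equivalent to $(r-2)(25+28r-3r^2-2r^3)\ge0$. Also $\delta(1-17\delta/18)\ge1/18$. Hence
\be
r\sigma_0\ge\frac16+\frac{r}{18x^2}.
\ee
This bound decreases with $r$. At $r=9/4$, $11/4$ and $3$ it exceeds $0.246$, $0.216$ and $0.2$. The right side of Eq.~(\ref{goal}) also decreases, and is below these three numbers at $r=2$, $9/4$ and $11/4$ respectively. This proves Eq.~(\ref{goal}) on $[2,3]$.

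\subsection{Orbits with $S\le2$: the region $r\le2$}

We first show that $\sigma_0\ge0.095$. Take $C=r/4$ in Eq.~(\ref{sigb}). The $\delta$ derivative of its first term has the sign of $x^2(1-r\delta/2)-\delta x+\delta^2$. This is positive, because $r\delta/2<3/4$ by Eq.~(\ref{Db}). We may therefore replace $\delta$ by $\delta_0$.

Next, $\Lambda_*\le0.266+0.07x$. This is equivalent to
\be
0.07x^4+0.616x^3+1.03x^2-0.78x+0.128\ge0 .
\ee
Using $x^3\ge0.6x^2-0.09x$, the left side is at least $1.3996x^2-0.83544x+0.128$, which has negative discriminant. Thus
\be
\sigma_0-0.095\ge\frac{0.0622-0.501x}{x^2-\delta_0^2}+\Gamma,\qquad
\Gamma=\frac9{4(1+x)}-\frac3{4(x+2.06)}-0.361-0.07x .
\ee
On $[0,1]$ we have $\Gamma>0$, and $\delta_0^2<0.004$. So it is enough that $0.0622-0.501x+(x^2-0.004)\Gamma$ be positive. Multiplied by $(1+x)(x+2.06)$, this expression is
\be
0.11556664-0.84273256x+1.6727808x^2-0.24958x^3-0.5752x^4-0.07x^5 .
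\ee
After using $x^5\le x^4$, a comparison of coefficients shows that it exceeds $(x-0.29)^2(1.364-0.625x-0.646x^2)$, which is nonnegative on $[0,1]$. Hence $\sigma_0\ge0.095$.

By Eq.~(\ref{kb}), $\kappa_0\le1/Z$, where
\be
Z=Z_*(1+x_1)+\tfrac12x_2(x_2+1.7),\qquad Z_*=\tfrac12(r_2+0.7)(1+\sqrt{r_2}).
\ee
With $u=\sqrt{r_2}-1$ we have $2(Z_*-1.675-1.5x_2)=u^3+u^2-0.3u+0.05>0$. Since also $0.055-0.25x_2+0.5x_2^2>0$, it follows that
\be
Z-d\ge1.5(x_2+0.45)(x_1+2.4).
\label{Zb}
\ee
Integrating Eq.~(\ref{Tb}) gives
\be
\frac{\varrho-1}{d}\ge\frac{\ln\varrho}{d}\ge h\equiv\frac{0.063}{x_1x_2}+\frac1{2(x_1+1.5)(x_2+1.5)} .
\ee
Because $W\ge2/(\varrho+1)$, the inequality $W\sigma_0+T>1/Z$ holds if
\be
{\cal E}\equiv h(Z-d)+0.19Z>2 .
\ee
We insert Eq.~(\ref{Zb}), together with the chord and tangent bounds
\be
\frac{x_2+0.45}{x_2+1.5}\ge0.3+0.28x_2\quad(0\le x_2\le1),\qquad \frac{x_1+2.4}{x_1+1.5}\ge1.45-0.1x_1 .
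\ee
Expanding and grouping the terms, we obtain
\begin{align}
{\cal E}\ge{}&0.728+\left(\frac{0.042}{x_2}+0.378x_2\right)+\left(\frac{0.226}{x_1}+0.17x_1\right)\nonumber\\
&+\left(\frac{0.04}{x_1x_2}+0.264x_1x_2\right)+\left(\frac{0.062}{x_1x_2}+0.125x_1+0.42x_2\right).
\end{align}
By the arithmetic-geometric mean inequality, the four groups are at least $0.252$, $0.392$, $0.205$ and $0.444$. Therefore ${\cal E}\ge2.021$, which completes the proof of Eq.~(\ref{radial}).

\end{document}
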